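\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\|#1\|_{\flat}}
\newcommand{\Pa}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\title{On the source term created by point targets in Coulomb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Coulomb flow moves a probability measure towards a target along the electric field of their difference. It is a Wasserstein gradient flow and has no source. In applications the target is a finite set of ions or data points, and one expects to recover the flow towards their limiting density when the points are many.

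We show that this is false in every dimension $d\geq2$. The true limit is a nonlocal transport equation with source, and the source is Langevin's recombination term. We prove two results, global in time and expressed in the generalized Wasserstein distance $W_1^{1,1}$:\\
1) convergence with an explicit rate for arbitrary atomic targets. If $M$ separated atoms are smeared over balls of radius $a$, the source is present for $a\ll M^{-1/(d-1)}$ and absent for $a\gg M^{-1/(d-1)}$;\\
2) a derivation of the same equation from $N$ noiseless particles that collide with fixed ions. The attraction has no cut-off, and the repulsion is mollified at any scale larger than the interparticle distance.
\end{abstract}

\section{Introduction}

Transport equations with source describe mass that is both moved and created or removed. To study them, Piccoli and Rossi introduced the generalized Wasserstein distances, which compare measures of different masses \cite{PR14}. They then proved that one of these distances, $W_1^{1,1}$, is the flat metric \cite{PR16}. In that theory the source is prescribed by the model. Here we show that a source is produced by a basic gradient flow that has none, and we compute it.

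Let $K$ be the Coulomb field on the torus $\T$, $d\geq2$, and let $w$ be an applied field. The Coulomb flow towards a probability measure $\nu$ is
\begin{equation}\label{e-flow}
\partial_t\mu+\dv\big(\mu\,(w+K*(\mu-\nu))\big)=0,\qquad \mu_{|t=0}=\rho_0 .
\end{equation}
For $w=0$ it is the Wasserstein gradient flow of $\frac12\|\mu-\nu\|^2_{\dot H^{-1}}$. It describes charges drifting in a fixed background of opposite sign, and it is a model for generative training \cite{GAN}. For bounded targets it is well posed and stable with respect to $\nu$, and for positive data it converges exponentially \cite{BV,CCCF}. Particle approximations for regular targets are given in \cite{LG}.

In both applications, however, $\nu$ is a sum of $M$ Dirac masses that approximates a density $n_0$. We first show that the flow towards $\nu$ does not approximate the flow towards $n_0$. Part of the mass reaches the atoms and stops there. The free mass $\rho^\nu$ and the unfilled part $n^\nu$ of the target are close to the solution of
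\begin{equation}\label{e-lim}
\begin{cases}
\partial_t\rho+\dv(\rho E)=-\rho\,n,\\
\partial_t n=-\rho\,n,
\end{cases}
\qquad E=w+K*(\rho-n),\qquad (\rho,n)_{|t=0}=(\rho_0,n_0).
\end{equation}
More precisely, with $\delta=W_1^{1,1}(\nu,n_0)$, Theorem \ref{t-main} gives
$$\|\rho^\nu_t-\rho_t\|_{L^1}+W_1^{1,1}(n^\nu_t,n_t)\leq C\,\delta\log(e+1/\delta)$$
on every bounded time interval. No randomness, separation or equality of weights is assumed. The effect is of order one: for $w=0$ and positive data, the flow towards $n_0$ relaxes exponentially, while \eqref{e-lim} relaxes only like $1/t$. Theorem \ref{t-band} determines how much the atoms must be smeared to remove the source.

The coefficient of $\rho n$ comes from Gauss' law. The flux into an atom of residual mass $q$ is $q$, whatever the surrounding field. This argument is due to Langevin \cite{Lan}, and equations like \eqref{e-lim} are used for electrons recombining with immobile ions \cite{TI}. For constant $\rho_0$ and $w=0$ the flow towards atoms is explicit: it is the gravitational allocation of \cite{NSV,HPZ}, up to a change of time. In general \eqref{e-lim} is a transport analogue of the ``strange term'' of Cioranescu and Murat \cite{CM}. In contrast with absorption by inert holes \cite{BCG}, the limit does not depend on the arrangement of the points.

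Our second goal is to derive \eqref{e-lim} from particles. For charges that are removed on collision, the many-particle limit is known on the line \cite{vMPP}. It is listed as open in the plane, even with noise, in \cite{vMT}. For regularized interactions without removal, \cite{GvMPS} obtains a conservative limit and examples of non-convergence. In Theorem \ref{t-part} we prove convergence to \eqref{e-lim} for a deterministic dynamics with true collisions, for all times, dimensions and smooth divergence-free applied fields. The initial positions of the particles are independent, and the ions may be as numerous as the particles. Two restrictions remain: the ions do not move, and the repulsion is mollified at a scale $\ell\gg N^{-1/d}$. The problem with two mobile species and no cut-off is not solved here.

Section \ref{s-def} defines the flows and solves \eqref{e-lim}. Section \ref{s-point} treats point targets and smeared targets. Section \ref{s-part} proves the mean-field limit.

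\section{Coulomb flows and the flat metric}\label{s-def}

\subsection{Notation and estimates of the kernel}

We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, $\Pa{f,\lambda}=\int f\,d\lambda$, and $|\lambda|$ for the total variation of a signed measure. The flat norm is
$$\fl{\lambda}:=\sup\{\Pa{f,\lambda}\ |\ \|f\|_\infty\leq1,\ \Lip f\leq1\}.$$
By \cite{PR16}, $\fl{\mu-\nu}=W_1^{1,1}(\mu,\nu)$. Only the dual expression is used below.

Throughout, $\rho_0,n_0$ are $C^1$ probability densities, $m:=\max(\|\rho_0\|_\infty,\|n_0\|_\infty)\geq1$, and $w(t,x)$ is smooth with $\dv w=0$. Constants $c,C>0$ depend only on these data, on $d$ and on a time horizon $T$, unless otherwise stated.

Let $K=\nabla G$, where $\Delta G=\delta_0-1$. The field $K$ is odd, and $K(x)-x/(\omega|x|^d)$ is smooth near $0$, where $\omega=|S^{d-1}|$. Let $\eta_\sigma$ be a standard radial mollifier supported in $B(0,\sigma)$, $\sigma\leq1/2$, and set $\Theta(s):=s\log(e+1/s)$. We use the classical bounds
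\begin{gather}
|K(x)|+|\eta_\sigma*K(x)|\leq C|x|^{1-d},\qquad \|K-\eta_\sigma*K\|_1+\sigma\|\nabla\eta_\sigma*K\|_1\leq C\Theta(\sigma),\label{e-K}\\
\|\nabla K*f\|_\infty\leq C(1+\|f\|_\infty)\log(e+\Lip f).\label{e-log}
\end{gather}
By \eqref{e-K} and duality, $\|K*\lambda\|_1\leq C\Theta(\sigma)(|\lambda|+\fl\lambda/\sigma)$. The choice $\sigma=\fl\lambda/8$ gives
\begin{equation}\label{e-Kflat}
\|K*\lambda\|_1\leq C\Theta(\fl\lambda)\qquad\text{if }|\lambda|\leq4 .
\end{equation}

We also use the renormalization theorem of DiPerna and Lions \cite{DL}. If $b\in L^1_tW^{1,1}_{\rm loc}$, $\theta$ is bounded and $\partial_t\theta+\dv(\theta b)=f\in L^1_{\rm loc}$ in an open set, then in that set
\begin{equation}\label{e-DL}
\partial_t|\theta|+\dv(|\theta|b)=\operatorname{sgn}(\theta)f .
\end{equation}

\subsection{Bounded targets and the system with source}

\begin{proposition}\label{p-exist}
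The following properties hold.\\
1. System \eqref{e-lim} has a unique global $C^1$ solution. If $X_t$ is the flow of $E$, then
\begin{equation}\label{e-char}
\rho_t\circ X_t=\frac{\rho_0}{1+t\rho_0},\qquad n_t=n_0\exp\Big(-\int_0^t\rho_s\,ds\Big).
\end{equation}
2. For $\nu=n_0$, equation \eqref{e-flow} has a global $C^1$ solution $\bar\mu$, with $\min(\min\rho_0,\min n_0)\leq\bar\mu\leq m$.\\
3. For every bounded density $\nu$, equation \eqref{e-flow} has a global bounded solution.
\end{proposition}
\begin{proof}
Statements 2 and 3 are known \cite{BV,CCCF}, and we include them because the proof is the same.

Start from $\rho^0=\rho_0$. Given $\rho^k$, define $n^k$ by the second formula in \eqref{e-char} and set $E^k=w+K*(\rho^k-n^k)$. Define $\rho^{k+1}$ by the first formula, with the flow of $E^k$. All iterates take values in $[0,m]$. For $L_k(t):=\log(e+\sup_{s\leq t}\Lip\rho^k_s)$, estimate \eqref{e-log} gives $L_{k+1}(t)\leq C+C\int_0^tL_k$. Hence the iterates and the fields are uniformly Lipschitz on $[0,T]$. Comparing characteristics gives
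$$\|\rho^{k+1}_t-\rho^k_t\|_\infty\leq C\int_0^t\sup_{s'\leq s}\|\rho^k_{s'}-\rho^{k-1}_{s'}\|_\infty\,ds ,$$
so the iterates converge. In the limit $\nabla E$ is continuous, hence $\rho,n$ are $C^1$, and $\partial_t\rho+E\cdot\nabla\rho=-\rho^2$. With $z(t):=\int(\rho-n)$ we have $\dv E=\rho-n-z$, and therefore $\dot z=-z\int\rho$. Thus $z=0$ and \eqref{e-lim} holds. Every $C^1$ solution is a fixed point of the iteration, so the same estimate gives uniqueness.

For statement 2, replace the equation $\dot\rho=-\rho^2$ along characteristics with $\dot\mu=\mu(n_0-\mu)$. For statement 3, mollify $\nu$. The solutions are bounded by $\max(m,\|\nu\|_\infty)$, so a subsequence converges weakly-$*$ and its velocities converge uniformly.
\end{proof}

The velocity of any bounded solution of \eqref{e-flow} with $\nu\in L^\infty$ is continuous, log-Lipschitz and Sobolev in space, and has bounded divergence. By \cite{DL}, the solution is transported by the flow of this velocity, and $\dot\mu=\mu(\nu-\mu)$ along almost every trajectory.

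The total distribution of mass described by \eqref{e-lim}, free and captured, is
$$\mu^*_t:=\rho_t+(n_0-n_t).$$
It is different from $\bar\mu$, as the next proposition shows.

\begin{proposition}\label{p-slow}
Let $w=0$ and $\rho_0,n_0\geq m_0>0$. With $e_0:=\|\rho_0-n_0\|_{\dot H^{-1}}$,
$$\|\bar\mu_t-n_0\|_{\dot H^{-1}}\leq e_0\,e^{-m_0t},\qquad
\frac{e_0}{1+mt}\leq\|\mu^*_t-n_0\|_{\dot H^{-1}}\leq\frac{e_0}{1+m_0t}.$$
\end{proposition}
\begin{proof}
We have $\|\mu^*-n_0\|_{\dot H^{-1}}=\|E\|_2$ and $\partial_t(\rho-n)=-\dv(\rho E)$. Hence $\frac12\frac d{dt}\|E\|_2^2=-\int\rho|E|^2$. By \eqref{e-char}, $\rho_t$ lies between $m_0/(1+m_0t)$ and $m/(1+mt)$. For $\bar\mu$ the same identity holds with the weight $\bar\mu\geq m_0$.
\end{proof}

\subsection{Definition of the flow towards a point target}

Let $\nu=\sum_{j=1}^Mp_j\delta_{y_j}$ be a probability measure, with $p_j>0$ and distinct $y_j$. For $a\geq0$ let $B_j$ be the closed ball of center $y_j$ and radius $a$, and let $\Omega:=\T\setminus\bigcup_jB_j$. Set $\nu_a:=\sum_jp_j\mathbf 1_{B_j}/|B_j|$ for $a>0$, and $\nu_0:=\nu$.

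\begin{definition}\label{d-flow}
For $a>0$, a \emph{Coulomb flow towards $\nu_a$} is a weakly continuous solution $\mu\geq0$ of \eqref{e-flow} with target $\nu_a$, bounded on bounded time intervals. We set $\rho^\nu:=\mu\mathbf 1_\Omega$ and $n^\nu:=\nu_a-\mu\mathbf 1_{\Omega^c}$.

For $a=0$, it is a curve $\mu=\rho^\nu+\nu-n^\nu$ with the following properties. The density $\rho^\nu\geq0$ is weakly continuous, bounded on bounded time intervals, and starts from $\rho_0$. The measure $n^\nu=\sum_jq_j(t)\delta_{y_j}$ has continuous weights $q_j\geq0$ and starts from $\nu$. For every smooth $\varphi$,
\begin{equation}\label{e-weak}
\frac d{dt}\Pa{\varphi,\rho^\nu-n^\nu}=\int\rho^\nu E^\nu\cdot\nabla\varphi,\qquad E^\nu:=w+K*(\rho^\nu-n^\nu).
\end{equation}
\end{definition}

For $a=0$, equation \eqref{e-weak} is \eqref{e-flow} with the mass on the atoms at rest. No capture rate is imposed. We will construct these flows as limits of classical ones for $a\to0$. For $a>0$, identity \eqref{e-weak} holds when $\varphi$ is constant near each $B_j$, and we set $q_j(t):=n^\nu_t(B_j)$. In both cases $\dv E^\nu=\rho^\nu-n^\nu$.

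\section{The limit of flows towards point targets has a source}\label{s-point}

We now state the first main result.

\begin{theorem}\label{t-main}
For every $T>0$ there are $c,C>0$ with the following property. Let $\nu=\sum_jp_j\delta_{y_j}$ be any atomic probability measure as above. Let $a=0$, or more generally let $a\geq0$ satisfy
\begin{equation}\label{e-small}
4a\leq\min_{i\neq j}|y_i-y_j|,\qquad a^{d-1}\Big(1+\sum_{i\neq j}\frac{p_i}{|y_i-y_j|^{d-1}}\Big)\leq c\,p_j\quad\text{for all }j .
\end{equation}
Then Coulomb flows towards $\nu_a$ exist, and each of them satisfies
$$\sup_{t\leq T}\Big(\|\rho^\nu_t-\rho_t\|_1+\fl{n^\nu_t-n_t}+\fl{\mu_t-\mu^*_t}\Big)\leq C\,\Theta\big(a+\fl{\nu-n_0}\big).$$
\end{theorem}

The idea is to measure the error by the $L^1$ distance of the free densities plus the $\ell^1$ distance of the residual masses. The error that an atom removes from the first term pays for the error that it creates in the second.

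\begin{proof}[Proof of Theorem \ref{t-main}]
The proof has five steps. We say that there is \emph{inflow} at time $t$ if $a=0$, or if $E^\nu_t$ points strictly into every $B_j$ on $\partial B_j$.

\step{Step 1.} We compute the flux into $B_j$ on an interval $[0,\tau)$ of inflow. Let $\phi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\eps>0$ define
$$\varphi^\eps_j(x):=\phi\Big(\frac{|x-y_j|-a}\eps\Big),\qquad P^\eps_j:=E^\nu\cdot\nabla\varphi_j^\eps .$$
As $\eps\to0$, locally uniformly in $t\in[0,\tau)$,
\begin{equation}\label{e-P}
\int P^\eps_j=q_j-\int\varphi^\eps_j\rho^\nu\to q_j,\qquad \int(P_j^\eps)^-\to0 .
\end{equation}
The first formula is Gauss' law. For $a>0$ the second follows from inflow and continuity of $E^\nu$. For $a=0$, the singular part of $E^\nu$ points to $y_j$ and contributes a nonnegative term. The rest is bounded near $y_j$, and $\|\nabla\varphi_j^\eps\|_1=O(\eps^{d-1})$. This is where $d\geq2$ is used.

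Testing \eqref{e-weak} with $\varphi_j^\eps$ gives
\begin{equation}\label{e-q}
q_j(s)-q_j(t)=\lim_{\eps\to0}\int_s^t\!\!\int\rho^\nu P_j^\eps .
\end{equation}
Thus $q_j$ is locally Lipschitz, and $-\|\rho^\nu\|_{L^\infty_{t,x}}\,q_j\leq\dot q_j\leq0$.

\step{Step 2.} We prove that, for $a>0$ and $c$ small, there is inflow on $[0,T]$ and $n^\nu\geq0$. By \eqref{e-small}, $a$ is small and $|B_j|\leq Ccap_j$. We can therefore assume $b_j:=p_j/|B_j|\geq2m$, so that $q_j(0)\geq p_j/2$.

Suppose that there is inflow on $[0,\tau)$, where $0\leq\tau\leq T$. No trajectory leaves a ball up to time $\tau$. Since $\dot\mu=\mu(\nu_a-\mu)$ along trajectories, we have $\mu\leq m$ in $\Omega$ and $\mu\leq b_j$ in $B_j$ up to time $\tau$. Hence $n^\nu_\tau\geq0$, and Step 1 gives $q_j(\tau)\geq\frac12e^{-mT}p_j$.

Let $x\in\partial B_j$ have outer normal $\mathbf e$. For $y\in B_j$ we have $(x-y)\cdot\mathbf e\geq|x-y|^2/(2a)$, hence $(x-y)\cdot\mathbf e/|x-y|^d\geq(2a)^{1-d}$. It follows that
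$$E^\nu_\tau(x)\cdot\mathbf e\leq C\Big(1+\sum_{i\neq j}\frac{p_i}{|y_i-y_j|^{d-1}}\Big)-\frac{e^{-mT}p_j}{2\omega(2a)^{d-1}} .$$
This is negative for $c$ small. There is thus inflow at time $\tau$, and by continuity on all of $[0,T]$.

\step{Step 3.} We now estimate $\theta:=\rho^\nu-\rho$. In $\Omega$ we have $\dv E^\nu=\rho^\nu$ and $\partial_t\rho+E\cdot\nabla\rho=-\rho^2$. Therefore
$$\partial_t\theta+\dv(\theta E^\nu)=-\rho\theta-(E^\nu-E)\cdot\nabla\rho\qquad\text{in }\Omega .$$
The initial datum vanishes in $\Omega$, so this remains true if both sides are extended by $0$ to negative times. Apply \eqref{e-DL} and test with $1-\sum_j\varphi^\eps_j$. By \eqref{e-P}, along a subsequence the functions $t\mapsto\int|\theta|P^\eps_j$ converge weakly-$*$ in $L^\infty(0,T)$ to limits $k_j\geq0$. We obtain
\begin{equation}\label{e-theta}
\int_\Omega|\theta_t|+\sum_j\int_0^tk_j\leq C\int_0^t\|E^\nu-E\|_1 .
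\end{equation}
This holds for almost every $t$, hence for every $t$ by weak lower semicontinuity.

Next insert $\rho^\nu=\rho+\theta$ in \eqref{e-q}. Since $\rho$ is Lipschitz, \eqref{e-P} gives
$$|\dot q_j+\rho(t,y_j)\,q_j|\leq k_j+Cap_j\qquad\text{for almost every }t .$$
Set $\bar q_j(t):=p_j\exp(-\int_0^t\rho(s,y_j)\,ds)$. As $|q_j(0)-p_j|\leq m|B_j|\leq Cap_j$, we get
$$|q_j(t)-\bar q_j(t)|\leq\int_0^tk_j+Cap_j .$$
Sum over $j$, use \eqref{e-theta}, and note that $\int_{\Omega^c}|\theta|\leq m\sum_j|B_j|\leq Ca$. This gives
\begin{equation}\label{e-D}
D(t):=\|\theta_t\|_1+\sum_j|q_j(t)-\bar q_j(t)|\leq Ca+C\int_0^t\|E^\nu-E\|_1 .
\end{equation}

\step{Step 4.} We close the estimate. Write $n^\nu-n=\sum_j(q_j-\bar q_j)\delta_{y_j}+\lambda$, where
$$\lambda_t=\Big(n^\nu_t-\sum_jq_j(t)\delta_{y_j}\Big)+\exp\Big(-\int_0^t\rho_s\,ds\Big)(\nu-n_0).$$
Then $|\lambda_t|\leq4$ and $\fl{\lambda_t}\leq C\delta$, with $\delta:=a+\fl{\nu-n_0}$. Since $K\in L^1$, estimate \eqref{e-Kflat} gives $\|E^\nu-E\|_1\leq CD+C\Theta(\delta)$. Gronwall's lemma in \eqref{e-D} yields $D\leq C\Theta(\delta)$. The bounds for $n^\nu-n$ and for $\mu-\mu^*=\theta+(\nu_a-n_0)-(n^\nu-n)$ follow.

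\step{Step 5.} We finally prove existence. For $a>0$ it is Proposition \ref{p-exist}. Now fix $\nu$ and let $a\to0$, so that \eqref{e-small} eventually holds. By Steps 1 and 2, the free densities are bounded by $m$ and the $q_j$ are $m$-Lipschitz. By \eqref{e-weak}, the free densities are equicontinuous in time against test functions that vanish near the atoms. Along a subsequence the $q_j$ converge uniformly and the densities converge weakly-$*$ for every $t$. The fields then converge locally uniformly away from the atoms.

The limit satisfies \eqref{e-weak} when $\varphi$ is constant near each atom. Every smooth $\varphi$ is a uniform limit of such functions, with gradients that are bounded and converge almost everywhere. Since $\rho^\nu E^\nu\in L^1$, \eqref{e-weak} holds for all $\varphi$. A diagonal argument in $T$ concludes the proof.
\end{proof}

The restriction on $a$ in \eqref{e-small} has the correct order. Above it, the source disappears.

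\begin{theorem}\label{t-band}
Let $\nu^M=\frac1M\sum_j\delta_{y^M_j}$ converge weakly to $n_0$, with $|y^M_i-y^M_j|\geq c_0M^{-1/d}$ for $i\neq j$ and a fixed $c_0>0$. Let $a=a_M\to0$, and let $\mu^M$ be a Coulomb flow towards $\nu^M_a$. Then, in the flat metric and locally uniformly in time,
$$\mu^M\to\mu^*\quad\text{if }Ma^{d-1}\to0,\qquad\qquad\mu^M\to\bar\mu\quad\text{if }Ma^{d-1}\to\infty .$$
\end{theorem}
\begin{proof}
Here constants also depend on $c_0$. By separation, for every $x$ and $r$,
\begin{equation}\label{e-pack}
\frac1M\sum_{j:\ \frac12c_0M^{-1/d}\leq|x-y_j|\leq r}|x-y_j|^{1-d}\leq Cr ,
\end{equation}
and at most one point is closer to $x$ than $\frac12c_0M^{-1/d}$. If $Ma^{d-1}\to0$, then \eqref{e-small} eventually holds and Theorem \ref{t-main} applies.

Assume $Ma^{d-1}\to\infty$ and set $g:=K*(\nu^M_a-n_0)$. Split $K$ with a smooth cut-off at radius $r$. The far part of $g$ tends to $0$ uniformly. A ball of unit mass contributes at most $C(a+|x-y_j|)^{1-d}$, so by \eqref{e-pack} the near part is at most $C(r+a)+C/(Ma^{d-1})$. Hence $\|g\|_\infty\to0$.

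We conclude with the usual modulated energy computation \cite{Ser}. Let $F:=K*(\mu^M-\bar\mu)$, and let $\bar E$ be the velocity of $\bar\mu$. The velocity of $\mu^M$ is $\bar E+F-g$, so
$$\frac12\frac d{dt}\|F\|_2^2=-\int\mu^M\,F\cdot(F-g)-\int(F\cdot\bar E)\dv F\leq\frac14\|g\|_\infty^2+C\|F\|_2^2 .$$
In the last integral we used $F\dv F=\dv(F\otimes F-\frac12|F|^2\,\mathrm{Id})$. Thus $\fl{\mu^M-\bar\mu}\leq\|F\|_2\to0$.
\end{proof}

\begin{remark}
Take $a=M^{-1/(d-1)}/\log M$ in Theorem \ref{t-band}. Then $K*\nu^M_a\to K*n_0$ in every $L^p$ with $p<\infty$. Indeed, convergence in $L^1$ follows from \eqref{e-Kflat}. For $p>d/(d-1)$, the field of the nearest ball has $p$-th moment at most $CMa^d(Ma^{d-1})^{-p}\to0$, and the rest is bounded by \eqref{e-pack}. In particular the targets converge strongly in $\dot H^{-1}$, the norm that defines the energy. The gradient flows nevertheless converge to $\mu^*$ and not to $\bar\mu$.
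\end{remark}

\section{Mean-field limit for particles with capture}\label{s-part}

We now replace the free density with $N$ particles of mass $1/N$. The ions are described by a deterministic probability measure $\nu^N=\sum_jp_j\delta_{y_j}$ with integer valences $Np_j\geq1$. The initial positions $x_i(0)$ are independent with law $\rho_0$. Let $\rho^N_t:=\frac1N\sum_i\delta_{x_i(t)}$, where the sum is over the particles that are still free. Let $n^N_t:=\sum_jq_j(t)\delta_{y_j}$, with $q_j(0)=p_j$. The motion is
\begin{equation}\label{e-ode}
\dot x_i=E^N(t,x_i),\qquad E^N:=w+\eta_\ell*\eta_\ell*K*\rho^N-K*n^N .
\end{equation}
When a particle hits an ion with $q_j>0$, the particle is removed and $q_j$ decreases by $1/N$. The mollified kernel is odd, so a particle exerts no force on itself. The masses of $\rho^N_t$ and $\rho_t$ differ, which makes the flat metric the natural distance.

We assume that the large values of the ionic field are confined to small disjoint balls.

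\begin{definition}\label{d-conf}
The sequence $\nu^N$ is \emph{confined} if there are a constant $C_0$ and, for each $N$, finitely many pairwise disjoint balls $B(z_k,2r_k)$ such that $\sum_kr_k^d\to0$ as $N\to\infty$ and
$$\int|x-y|^{1-d}\,d\nu^N(y)\leq C_0\qquad\text{for all }x\notin\bigcup_kB(z_k,r_k).$$
\end{definition}

By \eqref{e-pack}, separated points with equal weights are confined, with $r_k=M^{-1/(d-1)}$. Independent points are covered by Proposition \ref{p-iid} below. We now state the second main result.

\begin{theorem}\label{t-part}
Assume that $\rho_0>0$, that $\nu^N$ is confined and converges weakly to $n_0$, and that $\ell=\ell_N$ satisfies $\ell\to0$ and $N\ell^d\to\infty$. Then the motion \eqref{e-ode} is almost surely defined for all times, and for every $T>0$
$$\lim_{N\to\infty}\ \sup_{t\leq T}\ \Ex\Big[\fl{\rho^N_t-\rho_t}+\fl{n^N_t-n_t}\Big]=0 .$$
\end{theorem}

The proof is a form of the relative entropy method \cite{Yau,JW}. It has three ingredients. Liouville's formula, continued through the collisions, gives an exact exponential inequality. The reference density is made constant near the ions, so that it does not feel the singular field. Finally, the mollified repulsion expands volume, which provides a coercive term. We first prove the exponential inequality.

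Fix $t>0$. Let $R:=\frac1N\sum_l\delta_{(t_l,y_{j_l})}$ record the times and places of the captures in $[0,t]$. Let $\mathcal D(s)$ be the divergence of \eqref{e-ode} with respect to the positions of the free particles, and set $J_t:=\exp\int_0^t\mathcal D$. Suppose that $k$ particles are free, so that $\sum_jq_j=k/N$. Away from the ions, $\dv K=-1$. With $\zeta:=\eta_\ell*\eta_\ell$ and $\rho^N_\ell:=\eta_\ell*\rho^N$, this gives
\begin{equation}\label{e-div}
\frac{\mathcal D}N=\frac1{N^2}\sum_{i\neq i'}\big(\zeta(x_i-x_{i'})-1\big)+\frac{k^2}{N^2}=\|\rho^N_\ell\|_2^2+O\Big(\frac1{N\ell^d}\Big).
\end{equation}
For bounded positive Borel functions $\alpha$ on $[0,t]\times\T$ and $\beta$ on $\T$, define
$$S_t(\alpha,\beta):=\Pa{\log\alpha,R}+\Pa{\log\beta,\rho^N_t}-\Pa{\log\rho_0,\rho^N_0}+\frac{\log J_t}N-\int_0^t\Pa{\alpha_s,n^N_s}\,ds-\int\beta+1 .$$

\begin{lemma}\label{l-liou}
Almost surely the captures occur one at a time, and the motion is global. Moreover, $\Ex\,e^{NS_t(\alpha,\beta)}\leq e\sqrt N$.
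\end{lemma}
\begin{proof}
In this proof $N$ is fixed. Consider one stage of the motion, from a time $s$ to the next collision. Near a charged ion, $r=|x_i-y_j|$ satisfies $\frac d{dt}r^d=-dq_j/\omega+O(r^{d-1})$. Hence the stage can end only with some particle converging to a charged ion, and all positions have limits at that time.

Suppose that two particles collide at once, before a fixed time. At the last earlier time of the form $s+kh$, both are within $O(h^{1/d})$ of an ion. This defines a set of configurations of measure $O(h^2)$. The Jacobian of the flow is bounded below, and there are $O(1/h)$ such times. The corresponding initial data thus have measure $O(h)$ for every $h$, and form a null set.

For a single collision write $x_i=y_j+r\vartheta$, and denote the other positions by $X'$. Let $Y$ be the space-time vector field of \eqref{e-ode}, with time component $1$. In the coordinates $(t,r,\vartheta,X')$, the field $r^{d-1}Y$ extends smoothly to $r=0$, where its radial component is $-q_j/\omega$. So the map from the data at time $s$ to the collision data $(t,\vartheta,X')$ is an injective local diffeomorphism. The flux of $Y$ through $\{r=0\}$ is $q_j\,dt\,(d\vartheta/\omega)\,dX'$. By Liouville's formula, the map sends Lebesgue measure, multiplied by $\exp\int\mathcal D$, to a restriction of this flux measure.

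We can therefore iterate, using Fubini's theorem. The first claim follows, since there are at most $N$ captures. Moreover, the initial configuration is determined by the list $(t_l,i_l,j_l,\vartheta_l)_{l\leq k}$ of the captures and by the positions $X'$ of the survivors at time $t$. Under this correspondence, $J_t\,dX(0)$ becomes a restriction of
$$\prod_{l\leq k}q_{j_l}(t_l-)\,dt_l\,\frac{d\vartheta_l}\omega\;dX' .$$

In $\Ex\,e^{NS_t}$ the initial density cancels with the third term of $S_t$. There are $N!/(N-k)!$ choices for the labels $i_l$. Integrating over $X'$ and the $\vartheta_l$, we obtain
$$\Ex\,e^{NS_t}\leq\frac{N!\,e^N}{N^N}\sum_{k=0}^N\pi_k\,\frac{(N\int\beta)^{N-k}}{(N-k)!}\,e^{-N\int\beta},$$
where
$$\pi_k=\sum_{j_1,\dots,j_k}\int_{0<t_1<\dots<t_k<t}e^{-N\int_0^t\Pa{\alpha_s,n^N_s}ds}\prod_lNq_{j_l}(t_l-)\,\alpha(t_l,y_{j_l})\,dt_l .$$
This is the probability of $k$ jumps in $[0,t]$ for the Markov chain in which $q_j$ decreases by $1/N$ at rate $Nq_j\alpha(s,y_j)$. Thus $\sum_k\pi_k=1$. The Poisson weights are at most $1$, and $N!\,e^N/N^N\leq e\sqrt N$.
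\end{proof}

By Jensen's inequality, any $L$ deterministic pairs $(\alpha_l,\beta_l)$ satisfy
\begin{equation}\label{e-max}
\Ex\max_{l\leq L}S_t(\alpha_l,\beta_l)\leq\frac{\log(eL\sqrt N)}N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-part}]
The proof has four steps. Fix $\sigma\in(0,1/2]$ and set $\kappa:=\eta_\sigma$. Constants may depend on $C_0$, but not on $\sigma$ or $N$. The symbol $o(1)$ denotes a quantity bounded by a deterministic sequence that tends to $0$ as $N\to\infty$, for fixed $\sigma$ and uniformly in $t\leq T$.

\step{Step 1.} We define the reference density and the error. Let $U:=\bigcup_kB(z_k,2r_k)$. Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
$$\Pi(x):=z_k+\chi(|x-z_k|/r_k)\,(x-z_k)\quad\text{in }B(z_k,2r_k),\qquad\Pi(x):=x\quad\text{outside }U .$$
The map $\Pi$ is smooth, satisfies $|\nabla\Pi|\leq C$, and is constant on each $B(z_k,r_k)$. These balls contain all the ions. By \eqref{e-char}, $\rho$ is bounded below on $[0,T]$. Define
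$$f(t,x):=\rho(t,\Pi(x)),\qquad\psi:=\log f,\qquad A_t:=S_t(f,f_t).$$
Then $f=\rho+o(1)$ uniformly, and $\psi$ is bounded in $C^1$. We also set
$$\gamma:=n^N-n,\qquad V:=|K-\kappa*K|*\nu^N,\qquad v:=\mathbf 1_U+\min(V,1).$$
By \eqref{e-K} we have $\int v\leq C\Theta(\sigma)+o(1)$. By confinement, $V\leq C$ wherever $\nabla\psi\neq0$, so that
\begin{equation}\label{e-V}
V|\nabla\psi|\leq Cv .
\end{equation}
The error to be estimated is
$$\mathcal E_t:=\Pa{v,\rho^N_t}+\fl{\rho^N_t-\rho_t}^2+\|\kappa*\gamma_t\|_2^2 .$$

\step{Step 2.} We prove that
\begin{equation}\label{e-up}
\Ex A_t+c\,\Ex\,\mathcal E_t\leq C\Theta(\sigma)+o(1).
\end{equation}
For bounded $u(s,x)$ and $\varphi(x)$ we have $S_t(fe^u,f_te^\varphi)=A_t+I(u)+I'(\varphi)$, where
$$I(u):=\Pa{u,R}-\int_0^t\Pa{f(e^u-1),n^N_s}\,ds,\qquad I'(\varphi):=\Pa{\varphi,\rho^N_t}-\int f_t(e^\varphi-1).$$
We treat the three terms of $\mathcal E_t$ in turn.

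(a) Take $u=0$ and $\varphi=v$. Since $0\leq v\leq2$, we have $I'(v)\geq\Pa{v,\rho^N_t}-4m\int v$.

(b) Take $u=0$ and $\varphi=s\tilde\varphi$, with $\|\tilde\varphi\|_\infty\leq1$, $\Lip\tilde\varphi\leq1$ and $s\in[0,1]$. Since $e^x\leq1+x+x^2$ for $|x|\leq1$, we have $I'(\varphi)\geq s\Pa{\tilde\varphi,\rho^N_t-\rho_t}-ms^2-o(1)$. The supremum over this family is at least $\fl{\rho^N_t-\rho_t}^2/(4m)-o(1)$.

(c) Take $\varphi=0$ and $u(s,x)=-(\kappa*g)(x)\exp(-\int_s^t\rho(s',x)\,ds')$, with $\|g\|_\infty\leq1$. Then $\partial_su=\rho u$ and $\partial_sn^N=-R$. Hence
$$\Pa{u,R}-\int_0^t\Pa{\rho u,n^N_s}\,ds=\Pa{u_0,\nu^N}-\Pa{u_t,n^N_t}=\Pa{\kappa*g,\gamma_t}+o(1),$$
where we used $\fl{\nu^N-n_0}\to0$ and \eqref{e-char}. Moreover $n^N\leq\nu^N$ gives $\Pa{u_s^2,n^N_s}\leq m\|g\|_2^2+o(1)$. Therefore
$$I(u)\geq\int g\,(\kappa*\gamma_t)-m^2T\|g\|_2^2-o(1).$$
For large $N$ we have $|\kappa*\gamma_t|\leq2m$, again because $0\leq n^N\leq\nu^N$. So $g=\kappa*\gamma_t/(2m+2m^2T)$ is admissible, and the supremum over this family is at least $c\|\kappa*\gamma_t\|_2^2-o(1)$.

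In (b) and (c), the functions $\varphi$ and $\kappa*g$ range over precompact subsets of $C(\T)$ that do not depend on $N$. The functionals $I$ and $I'$ are Lipschitz on these sets, uniformly in $N$ and $t$. Applying \eqref{e-max} to finite nets, we get $\Ex\sup S_t\leq o(1)$ for each of the three families. The average of the three inequalities is \eqref{e-up}.

\step{Step 3.} We prove the pathwise bound
\begin{equation}\label{e-low}
A_t\geq-C\int_0^t\mathcal E_s\,ds-C\Theta(\sigma)-o(1).
\end{equation}
Apply the chain rule to $\psi(s,x_i(s))$, up to the capture or to time $t$. This is allowed because $\nabla\psi=0$ near the ions. Using \eqref{e-div}, $N\ell^d\to\infty$ and $1-\int\rho_t=\int_0^t\!\int\rho n$, we obtain
$$A_t=\int_0^tQ\,ds+o(1),\qquad Q:=\Pa{\partial_s\psi+E^N\cdot\nabla\psi,\rho^N}+\|\rho^N_\ell\|_2^2-\Pa{\rho,\gamma}.$$
In the rest of this step, $X\simeq X'$ means $|X-X'|\leq C\Pa{v,\rho^N}+C\Theta(\sigma)+o(1)$. Outside $U$ we have $\partial_s\psi+E\cdot\nabla\psi=-\rho$, and inside $U$ both sides are bounded. Hence
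\begin{equation}\label{e-1}
\Pa{\partial_s\psi+E\cdot\nabla\psi,\rho^N}\simeq-\int\rho\,\rho^N_\ell .
\end{equation}

Set $\xi:=\rho^N_\ell-\rho$ and $F:=K*(\xi-\kappa*\gamma)$. Then
$$E^N-E-\eta_\ell*F=(\eta_\ell*K-K)*\rho+(\eta_\ell*\kappa-\kappa)*K*\gamma+(\kappa*K-K)*\gamma .$$
The first two terms are $o(1)$ uniformly. The third is bounded by $V+C\Theta(\sigma)$, because $|\gamma|\leq\nu^N+n_0$ as measures. By \eqref{e-V},
\begin{equation}\label{e-2}
\Pa{(E^N-E)\cdot\nabla\psi,\rho^N}\simeq\int F\cdot\nabla\rho+\int F\cdot H,\qquad H:=\eta_\ell*(\rho^N\nabla\psi)-\nabla\rho .
\end{equation}
Both systems are neutral, so $\xi-\kappa*\gamma$ has mean zero and equals $\dv F$. Thus
\begin{equation}\label{e-3}
\int F\cdot\nabla\rho\simeq-\int\rho\,\xi+\Pa{\rho,\gamma}.
\end{equation}
When we add \eqref{e-1}--\eqref{e-3}, all linear terms cancel:
$$Q\simeq\|\rho^N_\ell\|_2^2-\int\rho\,\rho^N_\ell-\int\rho\,\xi+\int F\cdot H=\|\xi\|_2^2+\int F\cdot H .$$

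It remains to absorb the last integral. The gradient $\nabla\psi$ is bounded, and outside $U$ it equals the uniformly continuous field $\nabla\rho/\rho$. With $h:=\eta_\ell*(\mathbf 1_U\rho^N)$, this gives $|H|\leq Ch+C|\xi|+o(1)$. Since $0\leq h\leq m+|\xi|$, we have $h\leq\min(h,m)+|\xi|$. Also $\|\min(h,m)\|_2^2\leq m\,\rho^N(U)$. Therefore
$$\|H\|_2^2\leq C\|\xi\|_2^2+C\Pa{v,\rho^N}+o(1),\qquad
\Big|\int F\cdot H\Big|\leq\frac12\|\xi\|_2^2+C\|F\|_2^2+C\Pa{v,\rho^N}+o(1).$$
The Fourier coefficients satisfy $|\hat K(k)|\leq C/|k|$ and $|\hat\xi(k)|\leq C|k|\,\fl\xi$ for $k\neq0$. Separating high and low frequencies, we get for every $\eps>0$
$$\|F\|_2^2\leq\eps\|\xi\|_2^2+C_\eps\fl\xi^2+C\|\kappa*\gamma\|_2^2 .$$
Finally $\fl\xi\leq\fl{\rho^N-\rho}+\ell$. For a small fixed $\eps$ we conclude that $Q\geq-C\mathcal E-C\Theta(\sigma)-o(1)$, which proves \eqref{e-low}.

\step{Step 4.} By \eqref{e-up}, \eqref{e-low} and Gronwall's lemma,
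$$\limsup_{N\to\infty}\ \sup_{t\leq T}\Ex\,\mathcal E_t\leq C\Theta(\sigma).$$
We have $\fl{\gamma_t}\leq\|\kappa*\gamma_t\|_2+2\sigma$. Letting $\sigma\to0$ proves the theorem.
\end{proof}

We end by checking that Theorem \ref{t-part} applies to independent ions. In particular it covers $N$ particles and $N$ ions of unit valence.

\begin{proposition}\label{p-iid}
Let $y_1,\dots,y_M$ be independent with density $n_0$, and let $p_j=1/M$. With probability tending to $1$ as $M\to\infty$, there are balls as in Definition \ref{d-conf}, with a fixed $C_0$ and $\sum_kr_k^d\leq CM^{-1/(d-1)}$.
\end{proposition}
\begin{proof}
Fix $b\in(1/d,1/(d-1))$ and an integer $k_0>1/(bd-1)$. Set $r_*:=M^{-b}$ and $s:=M^{-1/(d-1)}$. The probability that some ball of radius $r_*$ contains more than $k_0$ points is at most $M(CMr_*^d)^{k_0}\to0$. By Chernoff's bound on dyadic nets, with probability tending to $1$ every ball of radius $r\geq r_*$ contains at most $C(Mr^d+\log M)$ points. On these events, summing over dyadic shells gives
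$$\frac1M\sum_j|x-y_j|^{1-d}\leq k_0+C+\frac{C\log M}{Mr_*^{d-1}}\leq C_0\qquad\text{for }x\notin\bigcup_jB(y_j,s).$$

Start from the balls $B(y_j,s)$. Whenever the doubles of two balls $B(z,r)$ and $B(z',r')$ meet, replace the two balls with $B(z,3(r+r'))$, which contains both. A ball formed from $k$ points has radius at most $6^{k-1}s$. For large $M$ we have $6^{2k_0}s<r_*$, so by induction no ball is formed from more than $k_0$ points. The process ends with at most $M$ balls, of radius at most $6^{k_0}s$ and with disjoint doubles. Finally $Ms^d=M^{-1/(d-1)}$.
\end{proof}

\end{document}
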